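\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\la}{\lambda}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tg}{\tilde g}
\newcommand{\te}{\tilde e}
\newcommand{\ty}{\tilde y}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\title[Graded cyclotomic BMW algebras]{Graded cellularity of cyclotomic
Birman--Wenzl--Murakami algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

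\begin{document}
\begin{abstract}
Over every field of characteristic different from $2$, and for all parameters
with $q^2\ne1$, the cyclotomic BMW algebras are graded cellular algebras.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove that a cyclotomic
Birman--Wenzl--Murakami (BMW) algebra over a field of characteristic different
from $2$ is graded cellular, in the sense of Hu and Mathas \cite{HM1}, whenever
$q^2\neq1$. No other condition is placed on the parameters. The grading lifts
the Khovanov--Lauda--Rouquier grading of the cyclotomic Hecke algebra, and we
determine the degrees of the cellular basis; see Theorem \ref{main}.

The BMW algebras \cite{BW,Mu} are the quotients of braid group algebras that
underlie the Kauffman link invariant. Their cyclotomic versions, due to
H\"aring-Oldenburg \cite{HO}, have a further generator $y_1$ subject to
$(y_1-u_1)\cdots(y_1-u_r)=0$. When the parameters are admissible, the
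$n$--strand algebra is free of rank $r^n(2n-1)!!$ \cite{GH,WY1}. Goodman
\cite{G1} proved that it is cellular over an admissible integral domain, with a
weakened involution axiom; see also Rui and Xu \cite{RX}. Wilcox and Yu
\cite{WY2} obtained the original axioms of Graham and Lehrer over all admissible
rings. Over a field, Goodman \cite{G3} later removed the admissibility
hypothesis.

The cyclotomic Hecke algebras, which are quotients of the cyclotomic BMW
algebras, were graded by Brundan and Kleshchev \cite{BK1} and Rouquier
\cite{Rou}, and Hu and Mathas \cite{HM1} found homogeneous cellular bases for
them. These results hold in every characteristic. Their BMW analogues are recent.
Gao, Hao, Rui and Song \cite{GHRS} graded the cyclotomic BMW algebras under four
assumptions: the field is $\mathbb C$; the order $e$ of $q^2$ exceeds $2$; the
$u_l$ all lie in $q^{2\Z}$ or all lie in $q^{2\Z+1}$; and the parameters are
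admissible. Under the same assumptions, with $e$ finite, Gao, Rui and Song
\cite[Theorem B]{GRS} constructed a graded cellular basis. These are the results
closest to ours. We replace $\mathbb C$ by any field of characteristic
different from $2$, and we remove the other three assumptions. In their range of
parameters, the authors of \cite{GRS} also obtain a homogeneous presentation and
the graded decomposition numbers, which we do not consider.

For the degenerate algebras, see Li \cite{Li} and Brundan, Savage and Webster
\cite{BSW}; the latter allow arbitrary spectra. The bibliography of \cite{BSW}
lists a paper on the Kauffman category, which we have not seen.

The gradings in \cite{GHRS,BSW} come from a comparison with a $2$--category.
Our method is to compare the BMW algebra with itself. We show that suitable
changes of variable in the Jucys--Murphy elements extend to isomorphisms of
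cyclotomic BMW algebras (Theorem \ref{iso}). By raising the level $r$, we reduce
the proof to a computation on three strands with generic $u_l$. Rescaling the
variable then gives an automorphism whose eigenspaces form the grading. The same
theorem shows that, over an algebraically closed field, the admissible algebras
with $u_l=\pm q^{a_l}$ depend on $q$ only through its order (Corollary
\ref{order}).

Several ingredients are borrowed. The local coordinate \eqref{coord} is, up to a
scalar, the one used in \cite{GHRS}. Rescaling intertwiners by power series goes
back to Lusztig \cite{Lu} and to \cite{BK1,Rou}. The passage from the grading to
the cellular basis uses the rank filtration and its branching rule, as in
\cite{G1,GG,GRS}, and takes the ungraded theory as input.

In characteristic $2$ a grading of the kind constructed here need not exist
(Example \ref{char2}). We do not treat the case $q^2=1$.

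\section{Preliminaries}

\subsection{Definitions}
Let $S$ be a commutative ring with units $\rho$, $q$, a list of units
$\bu=(u_1,\dots,u_r)$, and elements $\delta_j$ $(j\ge0)$. We always assume that
$z=q-q\inv$ is a unit and that $\rho-\rho\inv=z(\delta_0-1)$. We do not require
$\delta_0$ to be a unit.

\begin{definition}
The \emph{cyclotomic BMW algebra} $W_n=W_n(\bu)$ is the $S$--algebra generated by
$y_1^{\pm1}$, $g_i^{\pm1}$, $e_i$ $(1\le i<n)$, with the following relations.
\begin{itemize}
\item[(R1)] $g_i-g_i\inv=z(1-e_i)$, \ $g_ie_i=e_ig_i=\rho\inv e_i$, \
$e_i^2=\delta_0e_i$.
\item[(R2)] For $|i-j|=1$: \ $g_ig_jg_i=g_jg_ig_j$, \ $e_ie_je_i=e_i$, \
$g_ig_je_i=e_je_i$, \ $e_ig_jg_i=e_ie_j$, \ $e_ig_je_i=\rho e_i$.
\item[(R3)] $g_i,e_i$ commute with $g_j,e_j$ if $|i-j|\ge2$, and with $y_1$ if
$i\ge2$.
\item[(R4)] $y_1g_1y_1g_1=g_1y_1g_1y_1$, \ $e_1y_1g_1y_1=\rho e_1=y_1g_1y_1e_1$, \
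$e_1y_1^je_1=\delta_je_1$ $(j\ge1)$.
\item[(R5)] $(y_1-u_1)\cdots(y_1-u_r)=0$.
\end{itemize}
Its quotient by the ideal generated by the $e_i$ is the cyclotomic Hecke algebra
$H_n=H_n(\bu)$.
\end{definition}

There is an anti-involution $*$ fixing the generators. For $s\le n$ we also write
$W_s$ for the image of $W_s$ in $W_n$. The Jucys--Murphy elements
$y_{i+1}=g_iy_ig_i$ commute with one another and are fixed by $*$. The element
$y_j$ commutes with $g_i,e_i$ unless $j\in\{i,i+1\}$, the product $y_iy_{i+1}$
commutes with $g_i$, and
\begin{equation}\label{JM}
y_iy_{i+1}e_i=e_i=e_iy_iy_{i+1},\qquad g_iy_i-y_{i+1}g_i=zy_{i+1}(e_i-1);
\end{equation}
see \cite[Section 2]{WY1}. We will use the rational functions
\[
\alpha(y,w)=\frac{z}{1-y/w},\quad \beta(y,w)=\frac{z}{yw-1},\quad
P(y,w)=\frac{(y-q^2w)(y-q^{-2}w)}{(y-w)^2}.
\]
They satisfy $P(y,w)=P(w,y)=P(y\inv,w\inv)$ and
\begin{equation}\label{ab}
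\alpha(y,w)-z=\beta(w,y\inv),\qquad \beta(y,w)+z=\alpha(y\inv,w).
\end{equation}

\subsection{Admissibility and the rank filtration}

\begin{definition}\label{adm}
Let $\sigma,\tau\in\{\pm1\}$ satisfy $\sigma\tau=(-1)^r$. The parameters are
\emph{admissible of type} $(\sigma,\tau)$ if
$\rho=\tau q^{-(\sigma+\tau)/2}u_1\cdots u_r$ and the series
$\sum_{j\ge0}\delta_jw^{-j}+\rho\inv/z-w^2/(w^2-1)$ is the expansion at infinity of
\[
Z(w)=\frac\rho z\,\frac{(w-q^\sigma)(w+q^\tau)}{w^2-1}
\prod_{l=1}^r\frac{w-u_l\inv}{w-u_l}.
\]
\end{definition}

This is the $\bu$--admissibility of \cite{RX}. Over an integral domain it is
equivalent to the admissibility used in \cite{G1}; see \cite{G2}. Any choice of
$q$, $\bu$ and a type determines admissible parameters. Direct computation gives
\begin{equation}\label{ZZ}
z^2Z(w)Z(w\inv)=P(w,w\inv).
\end{equation}

For $0\le f\le n/2$ put $s=n-2f$ and
\[
E_f=e_{s+1}e_{s+3}\cdots e_{n-1},\quad J_f=W_nE_fW_n,\quad
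V_{n,f}=(W_nE_f+J_{f+1})/J_{f+1},
\]
where $J_f=0$ for $f>n/2$. Any product of $f$ distinct, pairwise non-adjacent
$e_i$ generates $J_f$. Thus $V_{n,f}$ is a $(W_n,H_s)$--bimodule. We collect the
known results that we need.

\begin{theorem}\label{known}
Suppose that the parameters are admissible.
\begin{enumerate}
\item $W_n$ is free of rank $r^n(2n-1)!!$, and $W_2e_1$ has basis
$\{y_1^je_1:0\le j<r\}$ \cite{WY1,RX}.
\item $W_ne_{n-1}=W_{n-1}e_{n-1}$ and
$e_{n-1}W_{n-1}e_{n-1}\subseteq W_{n-2}e_{n-1}$ \cite{GG}.
\item $V_{n,f}$ is a free right $H_s$--module of rank
$r^f\binom n{2f}(2f-1)!!$, and $aE_f\otimes E_fb\mapsto aE_fb$ is an isomorphism
$V_{n,f}\otimes_{H_s}V_{n,f}^*\to J_f/J_{f+1}$ \cite[Section 4]{RX}, \cite{WY2}.
Here $V_{n,f}^*$ is the image of $V_{n,f}$ under $*$.
\item Put $Z_i(w)=Z(w)\prod_{j<i}P(w,y_j\inv)/P(w,y_j)$. Then \cite{BB,DRV}
\[
e_i\frac{w}{w-y_i}e_i=\Big(Z_i(w)-\frac{\rho\inv}z+\frac{w^2}{w^2-1}\Big)e_i.
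\]
\item Over a field, the eigenvalues of the $y_j$ have the form
$(u_lq^{2a})^{\pm1}$ with $a\in\Z$ \cite{RS}. In $H_n$ their joint eigenvalues
are the residue sequences of standard tableaux.
\end{enumerate}
\end{theorem}

Here the node in row $a$, column $b$ and component $l$ of an $r$--multipartition
has residue $u_lq^{2(b-a)}$.

\begin{theorem}[\cite{G3}]\label{semi}
Let $S$ be a field and let the parameters be arbitrary. Either $e_1=0$ in $W_2$,
or there is a sublist $\bv$ of $\bu$ such that $\rho,q,(\delta_j),\bv$ are
admissible and the natural surjection $W_n(\bu)\to W_n(\bv)$ is injective on
$J_1$ for all $n$.
\end{theorem}

\subsection{Functions of the Jucys--Murphy elements}\label{functions}
From now on, except in Example \ref{char2}, $k$ is a field of characteristic
different from $2$, and $q\in k^\times$ satisfies $q^2\ne1$. Fix a set
$I\subseteq k^\times$ stable under inversion and under multiplication by $q^2$.
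The ring $S$ is a complete Noetherian local $k$--algebra with maximal ideal $\fm$
and residue field $k$, and the $u_l$ reduce to elements of $I$.

A \emph{function} of $y_1,\dots,y_n$ is an element of
$\prod_{\bc\in I^n}S[[x_1,\dots,x_n]]$, where on the component $\bc$ we put
\begin{equation}\label{coord}
y_j=c_j\frac{1+x_j}{1-x_j},\qquad x_j=x(y_j)=\frac{y_j-c_j}{y_j+c_j}.
\end{equation}
We write $1_\bc$ for the identity of that component. Note that $x(q^2y)=x(y)$ and
$x(y\inv)=-x(y)$. A \emph{meromorphic function} is an element of the total ring
of fractions $\mathcal K_n$ of the ring of functions. On a component $(c,c')$,
with $x=x(y)$ and $x'=x(w)$, the function $y-w$ is a unit if $c\ne c'$, while
\begin{equation}\label{diff}
y-w=\frac{2c\,(x-x')}{(1-x)(1-x')}\qquad\text{if }c=c'.
\end{equation}
In particular, a function that vanishes for $w=y$ is divisible by $y-w$.

Laurent polynomials are dense in the ring of functions. A function can therefore
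be evaluated at commuting automorphisms $Y_j$ of a finitely generated
$S$--module whose eigenvalues modulo $\fm$ lie in $I$. The value lies in
$S[Y_1,\dots,Y_n]$. By Theorem \ref{known}(5), this applies to the Jucys--Murphy
elements. From \eqref{JM} we get $F(y_i,y_{i+1})e_i=F(y_i,y_i\inv)e_i$, and the
Bernstein relation
\begin{equation}\label{bern}
g_iF\equiv(s_iF)g_i+\alpha(y_i,y_{i+1})(F-s_iF).
\end{equation}
Here $s_i$ exchanges $y_i$ and $y_{i+1}$. The congruence is taken in the
subalgebra generated by $g_i$, $e_i$ and the $y_j$, modulo the ideal generated
by $e_i$.

\begin{lemma}\label{super}
If $s_iF=F$, and $F|_{y_{i+1}=y_i\inv}$ does not depend on $y_i$, then $F$
commutes with $g_i$ and $e_i$.
\end{lemma}

\begin{proof}
Write $F=F_0+(y_iy_{i+1}-1)G$, where $F_0$ involves neither $y_i$ nor $y_{i+1}$,
and $s_iG=G$. In the subalgebra just mentioned, $y_iy_{i+1}-1$ is central and
annihilates $e_i$. Now apply \eqref{bern} to $G$.
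\end{proof}

When an index $i$ is fixed and $G$ is a function of $y_1,\dots,y_{i-1},w,w'$, we
define $G\star X$ for $X\in W_n$ as follows. The $y_j$ act by left
multiplication, $w$ acts by left multiplication by $y_i$, and $w'$ acts by right
multiplication by $y_i$.

\subsection{Affine Hecke algebras}\label{affine}
Put $p(y,w)=(qy-q\inv w)/(y-w)$, so that $p(y,w)p(w,y)=P(y,w)$. The
Demazure--Lusztig operators
\[
T_i=\alpha(y_i,y_{i+1})+p(y_i,y_{i+1})s_i\in\mathcal K_n\rtimes\mathfrak S_n
\]
and the $y_j$ satisfy the affine Hecke relations \cite{Lu}. The subalgebra
generated by the $T_i$ and all functions is free over the functions, with basis
$T_\pi$ $(\pi\in\mathfrak S_n)$. By \eqref{bern} it maps onto $H_n$, with
$T_i\mapsto g_i$.

\begin{lemma}\label{twist}
Let $p',p''$ be invertible meromorphic functions with
$p'(y,w)p'(w,y)=p''(y,w)p''(w,y)$. There is an automorphism of
$\mathcal K_n\rtimes\mathfrak S_n$ that fixes $\mathcal K_n$ and sends
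$p'(y_i,y_{i+1})s_i$ to $p''(y_i,y_{i+1})s_i$ for all $i$.
\end{lemma}

\begin{proof}
The quotient $\chi=p''/p'$ satisfies $\chi(y,w)\chi(w,y)=1$. Hence the elements
$\chi(y_i,y_{i+1})s_i$ satisfy the Coxeter relations.
\end{proof}

\subsection{Graded cellular bases}

\begin{definition}[\cite{HM1}]
Let $A$ be a finite dimensional $\Z$--graded $k$--algebra with a degree
preserving anti-involution $*$. A \emph{graded cellular basis} is a basis
$\{c^\la_{\fs\ft}\}$, with $\la$ in a poset and $\fs,\ft$ in a set
$\mathcal T(\la)$ equipped with a degree function, such that:
\begin{enumerate}
\item $c^\la_{\fs\ft}$ is homogeneous of degree $\deg\fs+\deg\ft$, and
$(c^\la_{\fs\ft})^*=c^\la_{\ft\fs}$;
\item for $a\in A$, one has
$ac^\la_{\fs\ft}\equiv\sum_{\fs'}r_{\fs'\fs}(a)c^\la_{\fs'\ft}$ modulo basis
elements with larger $\la$, with coefficients independent of $\ft$.
\end{enumerate}
\end{definition}

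\begin{lemma}\label{chain}
Suppose that $A$ is filtered by graded $*$--stable ideals, and that each
successive quotient is isomorphic as a graded left module to
$\Delta\otimes_k\Delta$, with $A$ acting on the first factor and $*$ exchanging
the factors. Then $A$ has a graded cellular basis whose cell modules are the
graded modules $\Delta$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis $\{b_\fs\}$ of each $\Delta$, and homogeneous lifts
$c'_{\fs\ft}$ of $b_\fs\otimes b_\ft$. Take
$c_{\fs\ft}=\frac12\big(c'_{\fs\ft}+(c'_{\ft\fs})^*\big)$.
\end{proof}

\subsection{Quiver Hecke algebras}\label{klr}
Let $S=k$. Put $m(c,c')=\delta_{c,q^2c'}+\delta_{c,q^{-2}c'}-2\delta_{c,c'}$.
Define meromorphic functions of two variables, on the component $(c,c')$, by
\[
\alpha_0=\frac{z\,\delta_{c,c'}}{2(x'-x)},\qquad
\beta_0=\frac{z\,\delta_{cc',1}}{2(x+x')}.
\]
Let $R_n$ be the cyclotomic quiver Hecke algebra \cite{KL,Rou} of the quiver with
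vertex set $I$ and arrows $c\to q^2c$, for the weight $\sum_l\Lambda_{u_l}$. It has
generators $1_\bc,x_j,\xi_i$, fixed by an anti-involution $\dagger$. The elements
$1_\bc$, $x_j$, $1_\bc\xi_i$ have degrees $0$, $2$, $m(c_i,c_{i+1})$. The
cyclotomic relation is $x_1^{\#\{l\,:\,u_l=c_1\}}1_\bc=0$. All the other defining
relations hold in the polynomial representation
\begin{equation}\label{poly}
\xi_i=(2/z)\,\alpha_0(y_i,y_{i+1})+p_0(y_i,y_{i+1})s_i
\in\mathcal K_n\rtimes\mathfrak S_n,
\end{equation}
where $p_0=(x-x')\inv$ if $c=c'$, and $p_0(y,w)p_0(w,y)=\pm(x-x')^{m(c,c')}$ in
general.

Let $A$ be an addable or removable node of an $r$--multipartition $\la$. Among
the nodes with the residue of $A$ that lie strictly below $A$, let $n_A(\la)$ be
the number of addable ones minus the number of removable ones. The degree of a
standard tableau is the sum of these integers as its nodes are added.

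\begin{theorem}[\cite{BK1,Rou,HM1,BKW,HM2}]\label{HM}
The algebra $R_n$ has dimension $r^nn!$. It has a graded cellular basis
$\{\Psi_{\fs\ft}\}$ with respect to $\dagger$, indexed by pairs of standard
tableaux of the same shape. One has
$\Psi_{\fs\ft}\in1_{\bc(\fs)}R_n1_{\bc(\ft)}$, where $\bc(\ft)$ is the residue
sequence of $\ft$. In the graded Grothendieck group, with $v$ denoting the degree
shift, the cell modules $C^\la$ satisfy
\[
[\Res_cC^\la]=\sum_Av^{n_A(\la)}[C^{\la-A}],\qquad
[\Ind_cC^\la]=\sum_Av^{n_A(\la)}[C^{\la+A}].
\]
The sums run over the removable, respectively addable, nodes of residue $c$.
\end{theorem}

Here $\Res_c$ and $\Ind_c$ are the summands of restriction and induction with last
residue $c$, taken without shift. The theorem is usually stated for a connected
quiver. In general, crossings between different connected components are
invertible of degree $0$. They identify $R_n$ with a direct sum of matrix algebras
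over tensor products of the algebras of the components \cite[Section 6]{Ros}.
Under this identification $\dagger$ acts on the entries and transposes the
matrices, and $\Res_c,\Ind_c$ act on the tensor factor belonging to $c$. The
general case follows.

\section{Some new generators of the cyclotomic BMW algebras}

Throughout this section the parameters are admissible, of type $(\sigma,\tau)$.

\subsection{Changes of variable}

\begin{definition}\label{change}
A \emph{change of variable} consists of elements $t,\tilde q\in k^\times$ with
$\tilde q^2\ne1$, signs $\tilde\sigma,\tilde\tau$ with
$\tilde\sigma\tilde\tau=\sigma\tau$, and an injective map $I\to k^\times$,
$c\mapsto\tilde c$, such that for all $c\in I$:
\begin{enumerate}
\item $\widetilde{q^2c}=\tilde q^2\tilde c$ and $\widetilde{c\inv}=\tilde c\inv$;
\item the order of $(w-q^\sigma)(w+q^\tau)$ at $c$ equals the order of
$(w-\tilde q^{\tilde\sigma})(w+\tilde q^{\tilde\tau})$ at $\tilde c$.
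\end{enumerate}
For $y=c(1+x)/(1-x)$ we then put $\ty=\tilde c\,(1+t^2x)/(1-t^2x)$.
\end{definition}

Fix a change of variable. We have $\widetilde{q^2y}=\tilde q^2\ty$ and
$\widetilde{y\inv}=\ty\inv$. Let $\widetilde W_n$ be the $S$--algebra whose
admissible parameters $\tilde z,\tilde\rho,\tilde\delta_j$ are determined by
$\tilde q$, $(\tilde u_1,\dots,\tilde u_r)$ and $(\tilde\sigma,\tilde\tau)$. Let
$\tilde\alpha,\tilde\beta,\tilde p,\tilde P,\tilde Z$ be the rational functions
belonging to these parameters, evaluated at $\ty,\tilde w$ and regarded as
meromorphic functions of $y,w$.

By \eqref{diff}, $(\ty-\tilde w)/(y-w)$ is an invertible function. Hence so are
$\tilde\alpha/\alpha$, $\tilde\beta/\beta$, $\tilde P/P$ and $\tilde Z/Z$. For
the last of these we also use condition (2), and the fact that $c^2=1$ if and
only if $\tilde c^2=1$. Put $D(y)=(y/\ty)\,d\ty/dy$. Then $D(y\inv)=D(y)$, and
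\begin{equation}\label{diag}
\frac{\tilde\alpha}{\alpha}(y,y)=\frac{\tilde\beta}{\beta}(y,y\inv)
=\frac{\tilde z}{zD(y)},\qquad
\frac{\tilde P}{P}(y,y)=\Big(\frac{\tilde z}{zD(y)}\Big)^2.
\end{equation}

\begin{definition}
A \emph{gauge} is a pair of functions $h(y,w)$, with coefficients in $k$, and
$\nu(y)$, with coefficients in $S$, such that
\begin{gather}
h^2=\tilde P/P,\qquad \nu^2=D\tilde Z/Z,\label{G0}\\
h(y,w)=h(w,y)=h(y\inv,w\inv),\qquad h(y,y)=\tilde z/(zD(y)),\label{G1}\\
\nu(y)\nu(y\inv)h(y,y)=h(y,y\inv).\label{G2}
\end{gather}
\end{definition}

By \eqref{ZZ} and \eqref{diag}, condition \eqref{G0} already implies each
identity in \eqref{G1} and \eqref{G2} up to a sign on each component.

Fix a gauge and put
\[
\nu_i(w)=\nu(w)\prod_{j<i}\frac{h(w,y_j\inv)}{h(w,y_j)},\qquad \nu_i=\nu_i(y_i).
\]
Then $\nu_i(w)^2=D\tilde Z_i/Z_i$, and $\nu_i(w)$ also satisfies \eqref{G2}. It
follows that
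\begin{equation}\label{zigzag}
\nu_{i+1}(y_i\inv)=\nu_i\inv,\qquad \nu_i\nu_{i+1}e_i=e_i=e_i\nu_i\nu_{i+1}.
\end{equation}
By Lemma \ref{super}, $\nu_i$ commutes with $W_{i-1}$.

Let $H$ be a function and $A$ a meromorphic function of two variables, and let
$B$ be a meromorphic function of $y_1,\dots,y_{i-1},w,w'$. We write
\begin{multline*}
\langle H,A,B\rangle_i=H(y_i,y_{i+1})g_i+(A-H\alpha)(y_i,y_{i+1})\\
+\big(B-H(w,w\inv)\beta(w,w')\big)\star e_i,
\end{multline*}
provided that the last two coefficients are functions. Define
\begin{equation}\label{new}
\te_i=\nu_ie_i\nu_i,\qquad
\tg_i=\big\langle h,\ \tilde\alpha,\ \nu_i(w)\nu_i(w')\tilde\beta\big\rangle_i.
\end{equation}
The proviso holds here. Indeed, by \eqref{diag}, \eqref{G1} and \eqref{G2}, the
function $\tilde\alpha/\alpha-h$ vanishes on the diagonal, and
$\nu_i(w)\nu_i(w')\tilde\beta/\beta-h(w,w\inv)$ vanishes for $w'=w\inv$.

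We are going to show that $\ty_1,\tg_i,\te_i$ satisfy the defining relations of
$\widetilde W_n$.

\subsection{Reduction to generic parameters}
Call the parameters \emph{generic} if $S=k[[\epsilon_1,\dots,\epsilon_r]]$ and
$x(u_l)=\epsilon_l$. The parameter $q$ is not deformed.

\begin{lemma}\label{raise}
Suppose that $\dim_kS<\infty$. Let $1\le i<n$, and let $\bc\in I^{i-1}$ satisfy
$1_\bc\ne0$ in $W_n$. There are generic parameters, marked with a prime, a gauge
$(h,\nu')$ for the same change of variable, and a $k$--algebra homomorphism
$\pi:W'_{n-i+1}\to1_\bc W_n1_\bc$ commuting with $*$, such that
\[
\pi(X_j)=1_\bc X_{i+j-1}\qquad\text{for }X=y,g,e,\ty,\tg,\te.
\]
Moreover $\pi(\tilde\rho')=\tilde\rho\,1_\bc$, and
$\pi(\tilde\delta_j')=\tilde\delta_j$ if $i=1$.
\end{lemma}

\begin{proof}
The ring $C=S[y_1,\dots,y_{i-1}]1_\bc$ is local with residue field $k$, and it
commutes with $y_j,g_j,e_j$ for $j\ge i$. Form a list $\bv$ in $C$ by appending to
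$\bu$ the four elements
\[
q^2y_j,\quad q^{-2}y_j,\quad y_j\inv,\quad y_j\inv\qquad\text{for each }j<i,
\]
and then enough pairs $c,c\inv$ with $c\in I$ to make
$\prod_l(y_i-v_l)1_\bc=0$. This changes neither the parity of the length nor the
product of the entries. So the admissible parameters of type $(\sigma,\tau)$
attached to $\bv$ have the same $\rho$, and their rational function is $Z_i$. In
the same way, the list $\tilde\bv$ yields $\tilde\rho$ and $\tilde Z_i$.

By \eqref{JM} and Theorem \ref{known}(4), the elements $1_\bc y_i$, $1_\bc g_j$,
$1_\bc e_j$ $(j\ge i)$ satisfy the defining relations of $W_{n-i+1}(\bv)$ over $C$.
Take generic parameters $\bu'$, over a ring $S'$, with the same residues as $\bv$.
The map $S'\to C$, $\epsilon_l\mapsto x(v_l)$, then extends to $\pi$.

On each component, let $\nu'$ be the square root of $D\tilde Z'/Z'$ with the same
image in $k$ as $\nu_i(w)\in C[[x(w)]]$. Then $\nu'$ maps to $\nu_i(w)$. It
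satisfies \eqref{G2} up to sign, and the sign is correct because its image
satisfies \eqref{G2}. Thus $(h,\nu')$ is a gauge. Since $\nu_j'$ maps to
$\nu_{i+j-1}$, the remaining assertions follow from \eqref{new}.
\end{proof}

An identity in $W_n$ can be tested modulo the powers of $\fm$, and after
multiplication by each $1_\bc$. So Lemma \ref{raise} reduces (R1), (R2) and (R4)
for the new elements to generic parameters, with indices $1,2$ and $n\le3$.

For generic parameters, let $K$ be the field of fractions of $S$, so that $W_n$
embeds in $W_n^K=K\otimes_SW_n$. The $u_l$ are algebraically independent over
$k$, and so are the $\tilde u_l$.

\begin{lemma}\label{test}
Let the parameters be generic, and let $n=2$ or $3$.
\begin{enumerate}
\item If $X\in W_n^K$ has image $0$ in $H_n^K$, and $XW_ne_{n-1}=0$, then $X=0$.
\item The images of the $\ty_j$ and $\tg_i$ in $H_n$ satisfy the affine Hecke
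relations with parameter $\tilde q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\zeta=y_1\cdots y_n$ is central. If $n=2$, then $\zeta-1$ annihilates
$J_1$. If $n=3$, then $\zeta e_2=y_1e_2$, so $\prod_l(\zeta-u_l)$ annihilates $J_1$.
On $H_n^K$, each eigenvalue of $\zeta$ is a power of $q$ times a product of $n$ of
the $u_l$. The two spectra are disjoint, so $J_1^K$ is generated by a central
idempotent. This proves (1).

The image of $\tg_i$ in $H_n$ is the image of
$hT_i+\tilde\alpha-h\alpha=\tilde\alpha+hp\,s_i$. We have
$(hp)(y,w)\,(hp)(w,y)=\tilde P$. By Lemma \ref{twist}, these elements satisfy the
same relations as the Demazure--Lusztig operators $\tilde\alpha+\tilde p\,s_i$.
This proves (2).
\end{proof}

\subsection{The defining relations}

\begin{lemma}\label{two}
The new elements satisfy the relations {\rm(R1)} and {\rm(R4)} of
$\widetilde W_n$. Moreover, $\tg_i\ty_i\tg_i=\ty_{i+1}$, and $\tg_i,\te_i$ are
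fixed by $*$.
\end{lemma}

\begin{proof}
We may take the parameters generic, $n=2$ and $i=1$. The operator $ww'-1$ is
invertible on $W_2^K$, since its eigenvalues are $u_ju_l-1$. The element $y_1-y_2$
is invertible too, since the joint eigenvalues of $y_1,y_2$ are $(u_l,u_l\inv)$,
$(u_l,q^{\pm2}u_l)$, and $(u_l,u_j)$ with $j\ne l$. So we can form
\[
\Phi=g_1-\alpha(y_1,y_2)-\beta\star e_1\in W_2^K,
\]
and \eqref{new} becomes
\begin{equation}\label{gphi}
\tg_1=h(y_1,y_2)\Phi+\tilde\alpha(y_1,y_2)+\tilde\beta\star\te_1.
\end{equation}
On the module $W_2^Ke_1$ we have $y_2=y_1\inv$, and \eqref{JM} reads
$y_1g_1y_1-g_1=z(e_1-1)$. This says that $\Phi$ acts as $0$ there. Together with
\eqref{bern} and Lemma \ref{test}(1), it gives
\begin{equation}\label{inter}
\Phi F(y_1,y_2)=F(y_2,y_1)\Phi
\end{equation}
for all functions $F$. Since $\Phi^*=\Phi$ and $h$ is symmetric, \eqref{gphi} shows
that $\tg_1^*=\tg_1$. Clearly $\te_1^*=\te_1$.

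Write $e_1=\sum_lb_l$ in $W_2^Ke_1$, with $y_1b_l=u_lb_l$. The $b_l$ form a basis,
and Definition \ref{adm} gives
\[
e_1b_l=\gamma_l\sum_jb_j,\qquad
\gamma_l=\operatorname{res}_{w=u_l}Z(w)\frac{dw}w .
\]
The element $g_1$ acts as $\alpha+\beta\star e_1$. The same description applies to
the module $\widetilde W_2^Ke_1$, with constants $\tilde\gamma_l$. From
$\nu^2Z\,dw/w=\tilde Z\,d\tilde w/\tilde w$ we get
$\tilde\gamma_l=\nu(u_l)^2\gamma_l$. So in the basis $\tilde b_l=\nu(u_l)b_l$ we have
\[
\ty_1\tilde b_l=\tilde u_l\tilde b_l,\qquad
\ty_2\tilde b_l=\tilde u_l\inv\tilde b_l,\qquad
\te_1\tilde b_l=\tilde\gamma_l\sum_j\tilde b_j,
\]
and $\tg_1$ acts as $\tilde\alpha+\tilde\beta\star\te_1$ by \eqref{gphi}. These are
exactly the matrices of $y_1,y_2,e_1,g_1$ on $\widetilde W_2^Ke_1$. Hence the
asserted relations hold on $W_2^Ke_1$. They hold in $H_2$ by Lemma \ref{test}(2),
and therefore in $W_2$ by Lemma \ref{test}(1).
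\end{proof}

\begin{lemma}\label{three}
The new elements satisfy the relations {\rm(R2)} of $\widetilde W_n$.
\end{lemma}

\begin{proof}
We may take the parameters generic and $n=3$. By \eqref{zigzag},
\[
\te_2\te_1=\nu_2e_2e_1\nu_1,\qquad \te_1\te_2\te_1=\te_1,\qquad
\te_2\te_1\te_2=\te_2.
\]

\emph{Step 1: $\tg_2\te_1=\tg_1\inv\te_2\te_1$.} From \eqref{JM},
\begin{equation}\label{slide}
e_1F(y_1)e_2e_1=F(y_3)e_1,\qquad e_2F(y_2)e_1=F(y_1\inv)e_2e_1.
\end{equation}
In particular $\prod_l(y_3-u_l)e_1=0$. So $y_1y_3-1$ is invertible on
$K[y_1,y_3]e_1$, and $\alpha(y_2,y_3)e_1$ makes sense. The element
$\beta(y_2,y_1\inv)$ makes sense because $y_1-y_2$ is invertible. The same remarks
apply to $\tilde\alpha$ and $\tilde\beta$.

Put $\phi=\Phi e_2e_1$. By \eqref{inter}, $y_1y_3\phi=\phi$. Expanding
$g_2e_1=(g_1-z+ze_1)e_2e_1$ by means of \eqref{ab} and \eqref{slide}, we get
\[
g_2e_1=\phi+\beta(y_2,y_1\inv)e_2e_1+\alpha(y_2,y_3)e_1.
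\]
Substitute this in the definition of $\tg_2e_1$, and use \eqref{slide} for the last
term. The multiples of $\alpha$ and $\beta$ cancel, leaving
\[
\tg_2e_1=h(y_2,y_1\inv)\phi+\nu_2\,\nu_2(y_1\inv)\tilde\beta(y_2,y_1\inv)e_2e_1
+\tilde\alpha(y_2,y_3)e_1.
\]
Now $\nu_1$ commutes with $\tg_2$, and $\nu_2(y_1\inv)=\nu_1\inv$. Thus
\begin{equation}\label{pitch}
\tg_2\nu_1e_1=\nu_1h(y_2,y_1\inv)\phi+\tilde\beta(y_2,y_1\inv)\nu_2e_2e_1
+\tilde\alpha(y_2,y_3)\nu_1e_1.
\end{equation}
On the other hand, by Lemma \ref{two} and \eqref{gphi},
\[
\tg_1\inv=h\Phi+(\tilde\alpha-\tilde z)+(\tilde\beta+\tilde z)\star\te_1 .
\]
Apply the three terms to $\nu_2e_2e_1$. By \eqref{inter} and \eqref{G1},
\[
h(y_1,y_2)\Phi\nu_2=\nu(y_1)h(y_1,y_2\inv)\Phi=\nu_1h(y_2,y_1\inv)\Phi,
\]
so the first term gives the first summand of \eqref{pitch}. The second gives the
second summand, by \eqref{ab}. By \eqref{zigzag} and \eqref{slide}, the third gives
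$(\tilde\beta(y_1,y_3)+\tilde z)\nu_1e_1$, which is the third summand by \eqref{ab}.
Hence $\tg_2\nu_1e_1=\tg_1\inv\nu_2e_2e_1$. Right multiplication by $\nu_1$
completes Step 1.

\emph{Step 2: the other tangle relations.} By Step 1 and (R1),
\[
\tg_2\inv\te_1=(\tg_1\inv+\tilde z-\tilde z\te_1)\te_2\te_1=\tg_1\te_2\te_1.
\]
Right multiplication by $\te_2$ gives $\tg_2\tg_1\te_2=\te_1\te_2$. So
$\tg_i\tg_j\te_i=\te_j\te_i$ for $\{i,j\}=\{1,2\}$, and applying $*$ gives
$\te_i\tg_j\tg_i=\te_i\te_j$. Also
$\te_i\tg_j\te_i=\tilde\rho\,\te_i\tg_i\tg_j\te_i=\tilde\rho\,\te_i$.

\emph{Step 3: the braid relation.} Put $X=\tg_1\tg_2\tg_1-\tg_2\tg_1\tg_2$. From
$\tg_i\ty_i=\ty_{i+1}\tg_i\inv$ we get
\[
X\ty_1=\ty_3(\tg_1\tg_2\inv\tg_1\inv-\tg_2\inv\tg_1\inv\tg_2).
\]
By (R1) and Step 2,
\begin{align*}
\tg_1\tg_2\inv\tg_1\inv&=\tg_1\tg_2\tg_1
+\tilde z(\te_2\te_1-\tg_1\tg_2-1+\tg_1\te_2\tg_1\inv),\\
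\tg_2\inv\tg_1\inv\tg_2&=\tg_2\tg_1\tg_2
+\tilde z(\te_2\te_1-\tg_1\tg_2-1+\tg_2\inv\te_1\tg_2).
\end{align*}
The two brackets agree, because $\tg_2\tg_1\te_2=\te_1\te_2=\te_1\tg_2\tg_1$. Thus
$X\ty_1=\ty_3X$, and applying $*$ gives $X\ty_3=\ty_1X$. Since $X$ commutes with
$\ty_1\ty_2\ty_3$, it commutes with $\ty_2$. Hence $X\mathcal Y=\mathcal YX$, where
\[
\mathcal Y=K[\ty_1,\ty_2,\ty_3]=K[y_1,y_2,y_3].
\]

Next, $X\te_1=\tilde\rho\inv\te_2\te_1-\tg_2\te_2\te_1=0$, and likewise $X\te_2=0$.
Using $\tg_1^2=1+\tilde z\tg_1-\tilde z\tilde\rho\inv\te_1$, we find
\[
\tg_1\tg_2\tg_1^2\te_2=\tilde\rho\inv(\tg_1+\tilde z\te_1-\tilde z)\te_2
=\tilde\rho\inv\tg_1\inv\te_2 ,
\]
while
$\tg_2\tg_1\tg_2\tg_1\te_2=\tilde\rho\inv\tg_2\te_1\te_2=\tilde\rho\inv\tg_1\inv\te_2$.
So $X\tg_1\te_2=0$.

The algebra $H_2^K$ is spanned by $1$ and $\tg_1$ over $K[y_1,y_2]$, and
$W_2^Ke_1=K[y_1]e_1$. Therefore
$W_2\subseteq\mathcal Y+\mathcal Y\tg_1+\mathcal Y\te_1W_2$, and so $XW_2\te_2=0$.
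By Theorem \ref{known}(2), $W_2\te_2=W_3e_2\nu_2$. Now Lemma \ref{test} gives $X=0$.
\end{proof}

\begin{theorem}\label{iso}
For every change of variable and every gauge, there is an $S$--algebra
isomorphism $\widetilde W_n\to W_n$, commuting with $*$, such that
$y_j\mapsto\ty_j$, $g_i\mapsto\tg_i$ and $e_i\mapsto\te_i$.
\end{theorem}

\begin{proof}
In view of Lemmas \ref{two} and \ref{three}, only (R3) and (R5) remain. Relation
(R5) holds because $\ty_1-\tilde u_l$ is a multiple of $y_1-u_l$.

The elements $\tg_j,\te_j$ commute with $y_1,\dots,y_{j-1}$. These variables enter
\eqref{new} only through $\nu_j$, which satisfies the hypothesis of Lemma
\ref{super} for each $i\le j-2$. Expand $\nu_j(w)$ and
$\nu_j(w)\nu_j(w')\tilde\beta-h(w,w\inv)\beta$ in powers of $x(w),x(w')$, on each
component of $w,w'$. The coefficients satisfy the same hypothesis. So $\tg_j$ and
$\te_j$ commute with $W_{j-1}$, which proves (R3).

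The image of the resulting homomorphism contains
$S[\ty_1,\dots,\ty_n]=S[y_1,\dots,y_n]$. By \eqref{new} it contains the $e_i$, and
then the $g_i$. A surjection between free modules of the same finite rank is an
isomorphism.
\end{proof}

\begin{corollary}\label{order}
Let $S=k$ be algebraically closed. Then $\widetilde W_n\cong W_n$ for every change
of variable. In particular, fix a type, and let $u_l=\pm q^{a_l}$ with fixed signs
and exponents. Then $W_n$ depends on $q$, up to isomorphism of $k$--algebras, only
through the multiplicative order of $q$.
\end{corollary}

\begin{proof}
We must find a gauge. A square root of an invertible function is determined by its
constant terms. Choose those of $h$ to be invariant under $(c,c')\mapsto(c',c)$
and under simultaneous inversion, and equal to $\tilde z/(zD(c))$ at $(c,c)$. Then
\eqref{G1} holds.

Choose any $\nu$ satisfying \eqref{G0}. Then \eqref{G2} holds up to a sign, which
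is the same at $c$ and at $c\inv$. If $c\ne c\inv$, we can correct it by changing
the sign of $\nu$ at $c$. If $c=\pm1$, then $Z(w)\,dw/w$ has a simple pole at $c$
with residue $-\frac12(-1)^{\#\{l\,:\,u_l=c\}}$, by Definition \ref{adm}. The same
holds for the new parameters at $\tilde c$. Hence $\nu(c)^2=1$, and the sign in
\eqref{G2} is already correct.

For the last assertion, take $I=\pm q^{\Z}$, $t=1$, and the map
$\pm q^a\mapsto\pm\tilde q^a$.
\end{proof}

\subsection{Homogeneous generators}
Now let $S=k$. Write $d(c)=1+\operatorname{ord}_{w=c}Z(w)$. By \eqref{diff} there
are unique functions $\eta(y,w)$ and $\mu(y)$, with all constant terms equal to $1$,
such that on each component
\[
P\in k^\times\,(x-x')^{m(c,c')}\eta^2,\qquad
Z\in k^\times\,(1-x^2)\,x^{d(c)-1}\mu^2 .
\]
Put $\mu_i(w)=\mu(w)\prod_{j<i}\eta(w,y_j\inv)/\eta(w,y_j)$, \ $\mu_i=\mu_i(y_i)$, and
\begin{equation}\label{di}
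d_i(\bc)=d(c_i)+\sum_{j<i}\big(m(c_i,c_j\inv)-m(c_i,c_j)\big).
\end{equation}

Extend scalars to $k(t)$, with $t$ an indeterminate. Take the change of variable
with this $t$ that leaves $q,\sigma,\tau$ and all $c\in I$ fixed. Then
$\tilde u_l=u_l$, so $\widetilde W_n=W_n\otimes k(t)$. For a meromorphic function
$F$ over $k$ we write $\tilde F$ for the result of replacing each $x$ by $t^2x$.
This agrees with our earlier notation. We have $D=t^2(1-x^2)/(1-t^4x^2)$, so
\[
h=t^m\tilde\eta/\eta,\qquad \nu=t^d\tilde\mu/\mu
\]
satisfy \eqref{G0}. Their coefficients lie in $k[t^{\pm1}]$, and putting $t=1$
shows that the signs in \eqref{G1} and \eqref{G2} are correct. So $(h,\nu)$ is a
gauge, with $\nu_i=t^{d_i}\tilde\mu_i/\mu_i$. Theorem \ref{iso} gives an
automorphism $\theta$ of $W_n\otimes k(t)$. We say that $X\in W_n$ has
\emph{degree} $a$ if $\theta(X)=t^aX$.

If $F$ is a power series over $k$ with constant term $1$, then $t^a\tilde F/F=1$
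forces $a=0$ and $F=1$. Thus \eqref{G1} and \eqref{G2} give, with $x=x(w)$,
\begin{gather}
\eta(w,w)=1-x^2,\qquad (1-x^2)\mu_i(w)\mu_i(w\inv)=\eta(w,w\inv),\label{etamu}\\
d_i(c_1,\dots,c_{i-1},c)+d_i(c_1,\dots,c_{i-1},c\inv)-2=m(c,c\inv).\label{dd}
\end{gather}
On the components where they have poles, $\alpha=(1-x)(1+x')\alpha_0$ and
$\beta=(1-x)(1-x')\beta_0$. So \eqref{etamu} allows us to define elements of $W_n$ by
\[
\varepsilon_i=\mu_i\inv e_i\mu_i\inv,\qquad
\psi_i=\Big\langle\eta\inv,\ \alpha_0,\
\frac{\beta_0}{\mu_i(w)\mu_i(w')}\Big\rangle_i .
\]

\begin{proposition}\label{grading}
The degree defines a $\Z$--grading of $W_n$, preserved by $*$ and by the map
$W_{n-1}\to W_n$. The algebra is generated by the elements
\[
1_\bc,\qquad x_j,\qquad 1_\bc\psi_i,\qquad 1_\bc\varepsilon_i1_{\bc'},
\]
which are homogeneous of degrees $0$, $2$, $m(c_i,c_{i+1})$ and
$d_i(\bc)+d_i(\bc')$.
\end{proposition}

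\begin{proof}
We have $\theta(F)=\tilde F$ for functions $F$ over $k$, and
$\theta(\varepsilon_i)=t^{d_i}\varepsilon_it^{d_i}$. Substituting \eqref{new} in
the definition of the bracket gives
\[
\theta\langle H,A,B\rangle_i=
\langle h\tilde H,\ \tilde A,\ \nu_i(w)\nu_i(w')\tilde B\rangle_i .
\]
For $\psi_i$, the three entries are multiplied by $t^m$, by $t^{-2}$, and, in view of
\eqref{dd}, by $t^{m(c,c\inv)}$, where $c$ is the component of $w$. Since
$m(c,c)=-2$, we get $\theta(1_\bc\psi_i)=t^{m(c_i,c_{i+1})}1_\bc\psi_i$.

The listed elements generate all functions of the $y_j$, then the $e_i$, and then
the $g_i$. So $W_n$ is spanned by homogeneous elements, and the sum of the
homogeneous subspaces is direct because the $t^a$ are distinct. Finally, $\theta$
commutes with $*$, and the formulas \eqref{new} do not depend on $n$.
\end{proof}

\section{Graded cellular bases of cyclotomic BMW algebras}

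In this section $S=k$. Until Theorem \ref{main}, the parameters are admissible.

\subsection{The layers of the rank filtration}
Fix $f$, and write $s=n-2f$, $E=E_f$, $V=V_{n,f}$. Put
$N=\nu_{s+1}\nu_{s+3}\cdots\nu_{n-1}$ and $M=\mu_{s+1}\mu_{s+3}\cdots\mu_{n-1}$.
Each of $\nu_i,\mu_i$ commutes with $W_{i-1}$, by Lemma \ref{super}, and with $e_j$
for $j>i$. Therefore
\begin{equation}\label{NEN}
\theta(E)=NEN,
\end{equation}
and $N$ commutes with $W_s$. In particular $J_f\otimes k(t)$ is $\theta$--stable.
So the ideals $J_f$ are graded, and $H_n=W_n/J_1$ inherits a grading.

\begin{lemma}\label{hecke}
There is a graded isomorphism $R_n\to H_n$ preserving $1_\bc$ and $x_j$. The
algebra $H_n$ has a graded cellular basis with respect to $*$, with cell modules
$C^\la$.
\end{lemma}

\begin{proof}
In the notation of Section \ref{affine}, the image of $\psi_i$ in $H_n$ is the image
of $\alpha_0+\eta\inv p\,s_i$. The function $p_0(y,w)p_0(w,y)\eta^2/P$ is symmetric,
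is a nonzero constant on each component, and equals $4/z^2$ on the components
$(c,c)$. Write its value at $(c,c')$ as $\kappa_{cc'}\kappa_{c'c}$, with
$\kappa_{cc'}\in k^\times$ and $\kappa_{cc}=2/z$. By Lemma \ref{twist} and
\eqref{poly}, the elements
\[
\xi_i=\sum_\bc\kappa_{c_ic_{i+1}}1_\bc\psi_i
\]
of $H_n$, together with the $1_\bc$ and $x_j$, satisfy the quiver Hecke relations.
The cyclotomic relation follows from (R5) and \eqref{diff}. We obtain a graded
surjection $R_n\to H_n$, and both algebras have dimension $r^nn!$.

In $H_n$ the symmetric function $\eta$ commutes with $g_i$, so $\psi_i^*=\psi_i$.
Also $1_\bc\psi_i=\psi_i1_{s_i\bc}$. Put
$\omega=\sum_\bc\big(\prod_{a<b}\kappa_{c_ac_b}\big)1_\bc$. Then
$\xi_i^*=\omega\inv\xi_i\omega$, and hence $X^*=\omega\inv X^\dagger\omega$ for all
$X$. The elements $c_{\fs\ft}=\Psi_{\fs\ft}\,\omega$ therefore satisfy
$c_{\fs\ft}^*=c_{\ft\fs}$. Each differs from $\Psi_{\fs\ft}$ by a nonzero scalar
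depending only on $\ft$, so the other axioms are preserved.
\end{proof}

Define a pairing $V\times V\to J_f/J_{f+1}$ by $[aE,bE]=aEb^*$. It satisfies
$[X,Y]^*=[Y,X]$, and $[Xb,Y]=[X,Yb^*]$ for $b\in H_s$.

\begin{lemma}\label{V}
$V$ has a grading that makes it a graded $(W_n,H_s)$--bimodule, and for which the
pairing is homogeneous of degree $0$.
\end{lemma}

\begin{proof}
Put $\theta_V(X)=\theta(X)N\inv$, so that $\theta_V(aE)=\theta(a)NE$ by \eqref{NEN}.
This defines a linear map of $V\otimes k(t)$. Say that $X\in V$ has degree $j$ if
$\theta_V(X)=t^jX$. Since $N$ commutes with $W_s$ and is fixed by $*$,
\[
\theta_V(aXb)=\theta(a)\theta_V(X)\theta(b),\qquad
\theta[X,Y]=[\theta_VX,\theta_VY]
\]
for $a\in W_n$ and $b\in H_s$. The element $1_\bc M\inv E$ has degree
$d_{s+1}(\bc)+d_{s+3}(\bc)+\dots+d_{n-1}(\bc)$. These elements generate $V$ as a
left module, so $V$ is spanned by homogeneous elements.
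\end{proof}

For an $r$--multipartition $\la$ of $s$, let $\Delta_n(\la)$ be the graded module
$V\otimes_{H_s}C^\la$.

\begin{lemma}\label{layers}
$W_n$ has a filtration as in Lemma \ref{chain}, refining the filtration by the
$J_f$, whose modules are the $\Delta_n(\la)$ with $|\la|=n,n-2,\dots$.
\end{lemma}

\begin{proof}
Refine the order on the cells of $H_s$ to a total order. By Lemma \ref{hecke}, this
filters $H_s$ by graded $*$--stable ideals $L$ with successive quotients
$C^\la\otimes C^\la$. The spans $[VL,V]$ are graded $*$--stable sub-bimodules of
$J_f/J_{f+1}$. By Theorem \ref{known}(3) they are isomorphic to
$V\otimes_{H_s}L\otimes_{H_s}V^*$, and their successive quotients are
$\Delta_n(\la)\otimes\Delta_n(\la)$. The identification is
\[
[Xc_{\fs\ft},Y]\longmapsto(X\otimes c_\fs)\otimes(Y\otimes c_\ft),
\]
where $\{c_\fs\}$ is the standard basis of $C^\la$. It preserves degrees by Lemma
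\ref{V}. It turns $*$ into the exchange of factors, because
$[Xc_{\fs\ft},Y]^*=[Yc_{\ft\fs},X]$.
\end{proof}

\subsection{Up--down tableaux}
An \emph{up--down tableau} $\ft$ of length $n$ is a sequence of
$r$--multipartitions $\varnothing=\la_0,\la_1,\dots,\la_n$ in which each step adds
or removes one node. Its shape is $\la_n$. We define its residue sequence
$\bc(\ft)$ and its degree one step at a time. Consider a step between $\la$ and
$\la+A$, in either direction. Let $c$ be the residue of $A$, and let
$c_1,\dots,c_s$ be the residues of the nodes of $\la$.
\begin{enumerate}
\item If $A$ is added, the step has residue $c$ and degree $n_A(\la)$.
\item If $A$ is removed, the step has residue $c\inv$ and degree
$n_A(\la)+d_{s+1}(c_1,\dots,c_s,c)$, with $d_{s+1}$ as in \eqref{di}.
\end{enumerate}
The degree of $\ft$ is the sum of the degrees of its steps. Note that
$n_A(\la)=n_A(\la+A)$, because $q^2\ne1$.

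\begin{lemma}\label{char}
The graded dimension of $1_\bc\Delta_n(\la)$ is $\sum_\ft v^{\deg\ft}$, summed over
the up--down tableaux $\ft$ of length $n$ and shape $\la$ with $\bc(\ft)=\bc$.
\end{lemma}

\begin{proof}
For $f=0$ this is Theorem \ref{HM}. Let $f\ge1$; we use induction on $n$. Put
$E''=e_{s+2}e_{s+4}\cdots e_{n-2}$ and $E'=e_sE''$. These are the elements $E_{f-1}$
and $E_f$ of $W_{n-1}$. Let $N''$ and $N'$ be the corresponding products of the
$\nu_i$. Let $U$ be the image of $W_{n-1}E'EW_s$ in $V$. If $s=0$, we put $U=0$ and
omit everything involving $E'$. Consider the $(W_{n-1},H_s)$--bimodule maps
\begin{align*}
\varphi':V_{n-1,f}\otimes_{H_{s-1}}H_s&\to U,& X\otimes b&\mapsto XEb,\\
\varphi'':V_{n-1,f-1}&\to V/U,& X&\mapsto X\mu_{s+1}\inv E.
\end{align*}
The first is clearly well defined and onto. We have $E'EE'=E'$, and
$EW_nE\subseteq EW_s$ by Theorem \ref{known}(2). Hence
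$E'W_{n-1}E\subseteq E'EW_s$, and $\varphi''$ is well defined. It is onto, since
$W_nE=W_{n-1}E$ and $E=e_{s+1}e_{s+3}\cdots e_{n-3}E''E$.

The algebra $H_{s+1}$ is free of rank $r(s+1)$ over $H_s$. So the two sources are
free $H_s$--modules, of ranks $r^f\binom{n-1}{2f}(2f-1)!!$ and
$r^f\binom{n-1}{2f-1}(2f-1)!!$. These add up to the rank of $V$. Therefore both maps
are bijective.

By \eqref{zigzag}, $E'N'N=E'$ and $E''N''N=E''\nu_{s+1}$. It follows from the
definition of $\theta_V$ that $\varphi'$ preserves degrees, and that $\varphi''$
raises degrees by $d_{s+1}(\bc)$ on $V_{n-1,f-1}1_\bc$, for $\bc\in I^{s+1}$. By
\eqref{JM},
\[
E'y_nE=E'y_sE,\qquad E''y_nE=E''y_{s+1}\inv E.
\]

Now tensor with $C^\la$ over $H_s$. The sequence $0\to U\to V\to V/U\to0$ remains
exact, because $V/U$ is free. We find that the generalized $c$--eigenspace of $y_n$
on $\Delta_n(\la)$ has the graded $W_{n-1}$--submodule
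$V_{n-1,f}\otimes_{H_{s-1}}\Res_cC^\la$. The quotient is
$V_{n-1,f-1}\otimes_{H_{s+1}}\Ind_{c\inv}C^\la$, shifted up by
$d_{s+1}(c_1,\dots,c_s,c\inv)$, where the $c_j$ are the residues of $\la$. Both
tensor functors are exact. The branching formulas of Theorem \ref{HM} now give the
same recursion as removal of the last step of an up--down tableau.
\end{proof}

\subsection{Graded cellular bases}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic different from $2$. Let $W_n$ be a cyclotomic
BMW algebra over $k$ with $q^2\neq1$ and otherwise arbitrary parameters. Then $W_n$
has a $\Z$--grading with the following properties.
\begin{enumerate}
\item The idempotents $1_\bc$ have degree $0$, and the elements $x(y_j)$ have degree
$2$. The involution $*$ and the maps $W_{n-1}\to W_n$ preserve degrees.
\item The ideal $J_1$ is graded, and $W_n/J_1$ is isomorphic, as a graded algebra,
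to the cyclotomic quiver Hecke algebra $R_n$.
\item $W_n$ has a graded cellular basis with respect to $*$.
\end{enumerate}
If the parameters are admissible, the basis is indexed by the pairs $(\fs,\ft)$ of
up--down tableaux of length $n$ and equal shape, and its element $c_{\fs\ft}$ has
degree $\deg\fs+\deg\ft$.
\end{theorem}

\begin{proof}
For admissible parameters, (1) is Proposition \ref{grading} and (2) is Lemma
\ref{hecke}. Assertion (3) follows from Lemmas \ref{layers} and \ref{chain}, and the
last assertion from Lemma \ref{char}.

In general, we apply Theorem \ref{semi}. If $e_1=0$, then $W_n=H_n(\bu)$. This is
also the Hecke quotient of an admissible algebra with the same $q$ and $\bu$, so
Lemma \ref{hecke} applies.

Otherwise let $\bv$ be the admissible sublist. Form $\hat\bv$ by appending to $\bv$
all the pairs $u_l,u_l\inv$. This changes neither $\rho$ nor $Z$, so $\hat\bv$ is
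admissible for the same $\rho$ and $\delta_j$. We have surjections
\[
W_n(\hat\bv)\longrightarrow W_n(\bu)\longrightarrow W_n(\bv).
\]
By \eqref{diff}, the kernel of the first is generated by the homogeneous elements
$x_1^{\#\{l\,:\,u_l=c_1\}}1_\bc$. So $W_n(\bu)$ inherits a grading, which satisfies
(1) and makes $J_1$ graded.

The generators in Proposition \ref{grading} are given by formulas that depend only
on $q$ and $Z$. Hence the second surjection preserves degrees. Modulo $J_1$ the
formulas depend only on $q$. Hence the induced grading of $H_n(\bu)$ is that of
Lemma \ref{hecke}, which proves (2).

Finally, the second surjection identifies the ideals $J_1$ of the two algebras, as
graded bimodules with involution. So Lemma \ref{layers} for $W_n(\bv)$ filters the
ideal $J_1$ of $W_n(\bu)$ in the required way, and Lemma \ref{hecke} filters the
quotient. Lemma \ref{chain} gives (3).
\end{proof}

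The hypothesis on the characteristic cannot be dropped, even if \eqref{coord} is
replaced by another local coordinate.

\begin{example}\label{char2}
Let $k$ have characteristic $2$, let $q\ne0,1$, and take admissible parameters with
$\bu=(1,1,1)$. Let $\chi(y)=a(y-1)+b(y-1)^2+\cdots$ be any power series with
$a\neq0$. Suppose that $W_2$ has a grading in which $J_1$ is graded and both
$1_{(1,1)}\chi(y_1)$ and $1_{(1,1)}\chi(y_2)$ have degree $2$. Acting on the left of
$J_1$, we have $1_{(1,1)}=1$, $y_2=y_1\inv$ and $(y_1-1)^3=0$. Therefore
\[
\chi(y_2)-\chi(y_1)=a\inv\chi(y_1)^2\qquad\text{on }J_1 .
\]
The two sides have degrees $2$ and $4$, so both vanish. But $(y_1-1)^2e_1\ne0$ by
Theorem \ref{known}(1), a contradiction.
\end{example}

\end{document}
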